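# The sharp regularity threshold for the functional Itô formula on càdlàg rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Guo and Primavera proved an Itô formula for Marcus canonical functionals of càdlàg $p$-rough paths with $p<3$. We prove the formula for every $p\ge1$ and every weakly geometric càdlàg $p$-rough path, and determine how much regularity it needs. If a functional and its first $n$ vertical derivatives are $\theta$-Hölder, the formula holds when $\theta>p(1-1/p)^n$ and can fail when $\theta<p(1-1/p)^n$. We also find the optimal remainder exponent in the signature Taylor expansion. The same results hold in Dupire's calculus, where they improve theorems of Bielert, Ananova–Cont and Gao–Li.

## 1. Setting and results

### 1.1 Setting

Fix $p\ge1$ and put
$$N=\lfloor p\rfloor,\qquad \alpha=1/p,\qquad \kappa=1-1/p .$$
Let $G^N=G^N(\mathbb R^d)$ be the free step-$N$ nilpotent group with the Carnot–Carathéodory metric $d_{CC}$. Let $\Omega_p$ be the set of continuous paths $x:[0,1]\to G^N$ that start at the identity and have finite $p$-variation $\|x\|_p$. A *ball* is a set $\{\|x\|_p\le K\}$. We use the following notation:

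- $d_\infty(x,z)=\sup_t d_{CC}(x_t,z_t)$;
- $x|_t=x_{\cdot\wedge t}$ is the stopped path, and $x*z$ is the concatenation;
- $\ell_v$ is the lifted straight segment with increment $v\in\mathbb R^d$;
- $x^w_{s,t}$ is the coordinate of the signature of $x$ over $[s,t]$ indexed by the word $w$.

A *functional* is a map $F:\Omega_p\to\mathbb R$ with $F(x\circ\phi)=F(x)$ for every continuous nondecreasing surjection $\phi$ of $[0,1]$. As in [CGP], dependence on time is expressed by making time a coordinate of the path. The vertical derivatives are
$$U_iF(x)=\frac{d}{dh}F(x*\ell_{he_i})\Big|_{h=0},\qquad U_{i_1\dots i_k}=U_{i_1}\cdots U_{i_k},\qquad U_\emptyset F=F.$$
They need not commute.

We write $F\in C^n$ if $U_wF$ exists and is $d_\infty$-continuous on each ball for all $|w|\le n$. For $0<\theta\le1$, we write $F\in C^{n,\theta}$ if moreover, on each ball,
$$|U_wF(x)-U_wF(z)|\le C\,d_\infty(x,z)^\theta\qquad(|w|\le n).$$

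Let $D_p$ be the set of càdlàg paths $X:[0,1]\to G^N$ of finite $p$-variation that start at the identity. The *Marcus transform* $\tilde X\in\Omega_p$ fills each jump with the arc $r\mapsto X_{s-}\otimes\exp(r\log\Delta X_s)$. Then $X=\tilde X\circ\mu$ for an increasing càdlàg map $\mu$ with the same jump times as $X$. Put
$$F(t,X)=F(\tilde X|_{\mu_t}),\qquad X^w_{s,t}=\tilde X^w_{\mu_s,\mu_t}.$$
These are the Marcus canonical functionals, vertical derivatives and signatures of [CGP].

For a partition $\pi$ of $[0,t]$, let
$$\Sigma_m(\pi)=\sum_{[u,v]\in\pi}\ \sum_{1\le|w|\le m}U_wF(u,X)\,X^w_{u,v}.$$
We say that *the Itô formula holds* for $F$ and $X$ if, for every $t$,
$$
\begin{aligned}
F(t,X)-F(0,X)={}&\lim_{|\pi|\to0}\Sigma_N(\pi)\\
&+\sum_{0<s\le t}\Big(F(s,X)-F(s-,X)-\sum_{1\le|w|\le N}U_wF(s-,X)\,\Delta X_s^w\Big),
\end{aligned}\tag{I}
$$
where the limit exists and the series converges absolutely. The limit is the rough integral $\int_0^t\nabla F(s-,X)\,dX_s$.

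### 1.2 Previous results

**Functionals of rough paths.** Cuchiero, Guo and Primavera [CGP, Theorems 5.1 and 5.4] prove (I) for $p<3$ under the following assumptions.

- The path has an extra "tracking-jumps" coordinate, and its jumps carry no area.
- $F$ is a function of the signature and has $N+1$ vertical derivatives.
- $F,\dots,\nabla^NF$ depend continuously on the path in variation norms. For $p\ge2$, so does the remainder $\nabla F(t,X)-\nabla F(s,X)-\nabla^2F(s,X)X_{s,t}$.

They also obtain signature Taylor expansions with an iterated integral as remainder. For functions of the current state, (I) is due to Friz and Zhang [FZ] for $p<3$ and to Li and Gao [LG] for all $p$.

**Dupire's calculus** [Du, CoF]. Here the vertical derivatives commute and continuity refers to the supremum norm. Consider $\alpha$-Hölder paths and functionals with $n$ Lipschitz vertical derivatives. Building on [AC17], the following is known.

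- Bielert [Bi] proves the rough Itô formula for every $\alpha$. Her hypotheses include $2\alpha+(n-1)\alpha^2>1$, that is, $n>(p-1)^2$, together with further vertical and mixed derivatives.
- Ananova and Cont [AC26] bound the order-$n$ Taylor remainder by $C(|t-s|+|t-s|^{\beta})$ with $\beta=\frac{\alpha(n+\alpha)}{n(1-\alpha)+\alpha}$. This exponent is below $\alpha/(1-\alpha)$ for every $n$.
- For $n=2$, Gao and Li [GL] show that the first-order remainder has the classical order $2/p$ when $2\le p<3$. In [AC26] this is obtained for $p<1+\sqrt2$.

I know of no earlier result showing that any loss of regularity compared with functions of the current state is necessary.

### 1.3 New results

Define
$$\gamma_n=\min_{0\le k\le n}\big(\theta\kappa^{-k}+n-k\big).$$
Equivalently, $\gamma_0=\theta$ and $\gamma_{k+1}=\min(\gamma_k/\kappa,\ \gamma_k+1)$. For $p=1$ this means $\gamma_n=n+\theta$.

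**Theorem 1.** Let $p\ge1$, $n\ge1$ and $F\in C^{n,\theta}$.

(a) Let $0<\gamma<\gamma_n$ and $K>0$. There is $C$ such that, for all $X\in D_p$ with $\|X\|_p\le K$ and all $s\le t$,
$$\Big|F(t,X)-\sum_{|w|\le n}U_wF(s,X)X^w_{s,t}\Big|\le C\,\|X\|_{p;[s,t]}^{\gamma}.\tag{T}$$
One may take $\gamma=\gamma_n$ unless $\theta=p\kappa^k$ for some $1\le k\le n$.

(b) If
$$\theta>p\,(1-1/p)^n,$$
then $n\ge N$ and the Itô formula holds for every $X\in D_p$.

There is no hypothesis on remainders, no signature representation, no extra coordinate and no restriction on the jumps.

Both parts are sharp already for $d=1$, where rough paths are ordinary real paths and $U=U_1$. The examples extend to any $d$ by using only one coordinate.

**Theorem 2.** Let $d=1$, $p>1$, $n\ge1$ and $0<\theta\le1$.

(a) If $\theta<p(1-1/p)^n$, there are $F\in C^{n,\theta}$, a $1/p$-Hölder path $X$, and partitions $\pi_r$ of $[0,1]$ with $|\pi_r|\to0$, such that $\Sigma_m(\pi_r)\to+\infty$ for every $1\le m\le n$.

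(b) If $\gamma>\gamma_n$, there are $F\in C^{n,\theta}$ and a $1/p$-Hölder path $X$ for which (T) fails for every $C$.

(c) The divergence in (a) also occurs, for every $m$, for a functional whose derivatives of all orders are bounded and uniformly continuous in the supremum norm, along a path of finite $q$-variation for every $q>1$.

In (a) and (b), $F,\dots,U^nF$ are bounded and globally $\theta$-Hölder in the supremum norm.

For example, two Lipschitz derivatives suffice for $p<(3+\sqrt5)/2$ and do not suffice for $p>(3+\sqrt5)/2$. As $p\to\infty$, the number of Lipschitz derivatives needed is asymptotic to $p\log p$. For paths of finite $p$-variation for all $p>2$, such as semimartingale lifts, $C^{2,\theta}$ with $\theta>1/2$ suffices.

By Theorem 2(c), smoothness and continuity alone do not imply (I). Any Hölder modulus for $F$ itself is enough to restore it.

**Corollary 3.** Suppose that $F\in C^n$ for all $n$, that every $U_wF$ is bounded on balls, and that $F\in C^{0,\theta}$ for some $\theta>0$. Then (I) holds for all $X\in D_p$, and (T) holds for every $n$ with $\gamma=n+1$.

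If one assumes bounds on remainders, as [CGP] do, then the $N$ derivatives that appear in (I) are enough. For $x\in\Omega_p$ and $|w|\le n$, put
$$Y^w_t(x)=U_wF(x|_t),\qquad R^{w,n}_{s,t}(x)=Y^w_t-\sum_{|v|\le n-|w|}Y^{vw}_s\,x^v_{s,t}.$$
For a two-parameter function $R$ and $\varrho>0$, put $V_\varrho(R)=\sup_\pi\sum_{[u,v]\in\pi}|R_{u,v}|^\varrho$.

**Theorem 4.** Let $p\ge1$, $F\in C^N$ and $X\in D_p$. Suppose that there are $\gamma>p$ and lifts $x^{(m)}$ of Lipschitz paths such that $d_\infty(x^{(m)},\tilde X)\to0$ and
$$\sup_m\Big(\|x^{(m)}\|_p^p+\sum_{1\le|w|\le N}V_{p/(\gamma-|w|)}\big(R^{w,N}(x^{(m)})\big)\Big)<\infty .$$
Then the Itô formula holds for $F$ and $X$.

This contains both Itô formulas of [CGP] cited above, with one derivative fewer (see Section 4).

Finally, consider Dupire's setting. Here $F(t,x)$ is a non-anticipative functional of $\mathbb R^d$-valued càdlàg paths, with no invariance assumed. Its vertical derivative $\nabla F$ is the gradient at $0$ of $h\mapsto F(t,x|_t+h1_{[t,1]})$. Its horizontal derivative $\mathcal DF$ is the right derivative at $0$ of $h\mapsto F(t+h,x|_t)$. Continuity refers to the distance $|t-s|+\|x|_t-y|_s\|_\infty$.

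**Theorem 5.** Let $0<\alpha<1$ and $n\ge1$. Suppose that, on uniformly bounded sets of paths,
$$|\nabla^jF(t,x)-\nabla^jF(s,y)|\le C\big(|t-s|+\|x|_t-y|_s\|_\infty^\theta\big)\qquad(0\le j\le n).$$
Put $\beta=\alpha\theta(1-\alpha)^{-n}$ and let $x$ be $\alpha$-Hölder.

(a) If $\beta\ne1$, then
$$\Big|F(t,x)-\sum_{j=0}^n\tfrac1{j!}\nabla^jF(s,x)(x_t-x_s)^{\otimes j}\Big|\le C(t-s)^{\min(\beta,1)}.$$

(b) If $\beta>1$ and $\mathcal DF$ exists and is continuous, then
$$F(t,x)-F(0,x)=\int_0^t\mathcal DF(s,x)\,ds+\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\sum_{j=1}^N\tfrac1{j!}\nabla^jF(u,x)(x_v-x_u)^{\otimes j}.$$

(c) If $\beta<1$, the exponent in (a) cannot be increased, and the compensated sums of all orders $1,\dots,n$ can diverge, even when $\mathcal DF=0$.

For $\theta=1$ and Hölder paths, the comparison with earlier work is as follows.

| | Previously | Theorem 5 |
|---|---|---|
| Itô formula | $n>(p-1)^2$ [Bi] | $n>\log p\,/\log\frac p{p-1}$ |
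| Taylor exponent, when below 1 | $\frac{\alpha(n+\alpha)}{n(1-\alpha)+\alpha}$ [AC26] | $\alpha(1-\alpha)^{-n}$ |
| First-order remainder of order $2\alpha$, for $n=2$ and $p\ge2$ | $p<3$ [GL] | exactly $p\le2+\sqrt2$ |

**What is left open.** I do not decide whether (I) holds at the critical value $\theta=p(1-1/p)^n$. The counterexamples are not functions of the signature, so sharpness is not claimed within that subclass.

**Sources of the methods.** Replacing a path by a finite-variation approximation and balancing the two errors is the idea of [AC17]. The new step in Section 3 is to estimate the approximation at every intermediate scale, using the estimates already proved for higher derivatives. Geodesic approximations are taken from [FV], the point-removal argument from [Yo], and the treatment of jumps follows [FS, FZ, CGP]. The nested oscillations of Section 5 are in the spirit of convex integration.

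## 2. Preliminaries

We use the following standard facts from [FV, Chapters 5 and 7–9].

**(F1)** For $m\ge N$, each $x\in\Omega_p$ has a unique lift to $G^m$ of finite $p$-variation. The $p$-variation of the lift on $[s,t]$ is at most $C\|x\|_{p;[s,t]}$. In particular $|x^w_{s,t}|\le C\|x\|_{p;[s,t]}^{|w|}$, and Chen's identity $x^w_{s,t}=\sum_{w=ab}x^a_{s,u}x^b_{u,t}$ holds.

**(F2)** Each $g\in G^m$ is the step-$m$ signature of a constant-speed Lipschitz path whose length is the Carnot–Carathéodory norm of $g$.

**(F3)** A continuous path of finite $p$-variation, parametrized by $t\mapsto\|x\|^p_{p;[0,t]}$, is $1/p$-Hölder with constant $1$.

**(F4)** Each $x\in\Omega_p$ is a uniform limit of lifts of Lipschitz paths with bounded $p$-variation. Uniform convergence with bounded $p$-variation implies convergence in $q$-variation for every $q>p$.

**(F5)** On bounded subsets of $G^N$, we have $C^{-1}|g-h|\le d_{CC}(g,h)\le C|g-h|^{1/N}$, where $|\cdot|$ is the Euclidean norm of the truncated tensor algebra.

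By equivalence of homogeneous norms, $\|\exp(r\xi)\|_{CC}\le Cr^{1/p}\|\exp\xi\|_{CC}$ for $0\le r\le1$. So the arc that fills a jump has $p$-variation at most $C\|\Delta X_s\|_{CC}$. Split each increment of $\tilde X$ into at most two pieces of arcs and one increment between values or left limits of $X$. This gives the familiar bound (cf. [ChF])
$$\|\tilde X\|_{p;[\mu_s,\mu_t]}\le C\|X\|_{p;[s,t]}.\tag{2.1}$$

Chen's identity gives
$$\sum_{|v|\le n-|w|}Y^{vw}_sx^v_{s,t}=\sum_{|v|\le n-|w|}\big(Y^{vw}_u-R^{vw,n}_{s,u}\big)x^v_{u,t}.$$
Hence, for $s\le u\le t$,
$$R^{w,n}_{s,t}=R^{w,n}_{s,u}+R^{w,n}_{u,t}+\sum_{1\le|v|\le n-|w|}R^{vw,n}_{s,u}\,x^v_{u,t}.\tag{2.2}$$
This identity is algebraic and holds for any family $(Y^w)$.

**Lemma 6.** Let $F\in C^1$ and $x\in\Omega_p$.

(a) The function $g(h)=F(x*\ell_{he_i})$ is $C^1$ on $\mathbb R$, with $g'(h)=U_iF(x*\ell_{he_i})$.

(b) If on $[s,t]$ the path $x$ is the lift of a Lipschitz path, then
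$$F(x|_t)-F(x|_s)=\sum_i\int_s^tU_iF(x|_r)\,dx^i_r .$$

*Proof.* (a) If $h\varepsilon\ge0$, then $x*\ell_{(h+\varepsilon)e_i}$ and $(x*\ell_{he_i})*\ell_{\varepsilon e_i}$ agree up to parametrization. So $U_iF(x*\ell_{he_i})$ is the right derivative of $g$ for $h\ge0$ and its left derivative for $h\le0$. A continuous function with a continuous one-sided derivative is $C^1$.

(b) By (a), the formula holds when the path on $[s,t]$ is a finite concatenation of segments parallel to the axes. Approximate the given Lipschitz path uniformly on $[s,t]$ by such staircases, with bounded Lipschitz constants, and keep $x$ on $[0,s]$. The resulting rough paths $x^{(m)}$, stopped at $t$, stay in a ball and converge uniformly to $x|_t$.

If $r_m\to r$ in $[s,t]$, then $x^{(m)}|_{r_m}\to x|_r$. Hence $U_iF(x^{(m)}|_r)\to U_iF(x|_r)$ uniformly in $r$, and the Stieltjes integrals converge. ∎

**Lemma 7.** Let $F\in C^N$, $X\in D_p$ and $R=R^{\emptyset,N}(\tilde X)$. If $V:=V_\varrho(R)<\infty$ for some $\varrho<1$, then the Itô formula holds.

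*Proof.* The function $R$ is continuous and vanishes on the diagonal. We have
$$F(t,X)-F(0,X)-\Sigma_N(\pi)=\sum_{[u,v]\in\pi}R_{\mu_u,\mu_v}.$$
The jump term at $s$ in (I) is $R_{\mu_{s-},\mu_s}$. The $\varrho$-th powers of the absolute jump terms sum to at most $V$, so the series converges absolutely.

Given $\varepsilon>0$, choose $\eta>0$ such that $|R_{a,b}|\le\varepsilon$ whenever $b-a\le2\eta$. Let $A$ be the finite set of $s\le t$ with $\mu_s-\mu_{s-}\ge\eta$. For small mesh, each interval $(u,v]$ of $\pi$ contains at most one point of $A$, and those containing none satisfy $\mu_v-\mu_u\le2\eta$.

The intervals containing no point of $A$ contribute at most $\varepsilon^{1-\varrho}V$ in absolute value. So do the jump terms with $s\notin A$. For $s\in A$, the contribution of the interval with $u<s\le v$ tends to $R_{\mu_{s-},\mu_s}$ as $|\pi|\to0$. Now let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 1

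Put $\beta_k=\alpha\gamma_k$. Then
$$\beta_0=\alpha\theta,\qquad\beta_{k+1}=\min(\beta_k/\kappa,\ \beta_k+\alpha).$$
If $\beta_k\le\kappa$, the first entry is the minimum and is at most $1$. If $\beta_k>\kappa$, both entries exceed $1$. Consequently, for $k\ge1$:

- $\beta_k\le\beta_{k-l}+l\alpha$ for $0\le l\le k$;
- if $\beta_k\le1$, then $\beta_j=\beta_0\kappa^{-j}$ for all $j\le k$;
- $\beta_k-1$ has the same sign as $\theta-p\kappa^k$.

Let $B_K$ be the set of $x\in\Omega_p$ with $d_{CC}(x_s,x_t)\le K|t-s|^\alpha$. Write $R^w=R^{w,n}$.

**Proposition 8.** Let $F\in C^{n,\theta}$, and suppose that $\beta_k\ne1$ for $1\le k\le n$. For every $K$ there is $C$ such that, for $0\le k\le n$,
$$|R^w_{s,t}(x)|\le C(t-s)^{\beta_k}\qquad(x\in B_K,\ |w|=n-k,\ s<t).\tag{A$_k$}$$

*Proof.* Since $d_\infty(x|_s,x|_t)\le K(t-s)^\alpha$, the estimate (A$_0$) holds. Below, constants do not depend on $x\in B_K$, $s$, $t$ or $\tau$.

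**The approximation.** Fix $x\in B_K$, $s<t$ and an integer $m\ge0$. Divide $[s,t]$ into intervals of length $\tau=2^{-m}(t-s)$. On each interval, replace $x$ by the lift of a constant-speed path of length at most $C\tau^\alpha$ with the same signature up to level $\max(n,N)$. This is possible by (F1) and (F2).

Call the resulting path $z$. It agrees with $x$ outside $[s,t]$ and at the grid points. It lies in $B_{K'}$ for some $K'$ independent of $x,s,t,\tau$, and $d_\infty(x,z)\le C\tau^\alpha$. The Taylor polynomials in $R^w_{s,t}(x)$ and $R^w_{s,t}(z)$ coincide. Therefore
$$|R^w_{s,t}(x)-R^w_{s,t}(z)|=|Y^w_t(x)-Y^w_t(z)|\le C\tau^{\beta_0}.\tag{3.1}$$

For $h\in\{\tau,2\tau,4\tau,\dots,t-s\}$, define
$$E_k(h)=h^{-1}\max|R^w_{u,u+h}(z)|,$$
where the maximum is over $|w|=n-k$ and the dyadic subintervals $[u,u+h]$ of $[s,t]$.

Within a grid interval, Lemma 6 gives
$$R^w_{u,v}(z)=\sum_i\int_u^vR^{iw}_{u,r}(z)\,dz^i_r\qquad(|w|<n).\tag{3.2}$$
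Start from (A$_0$) and apply (3.2) $k$ times. Each application gains a factor $C\tau^\alpha$, so
$$E_k(\tau)\le C\tau^{\beta_0+k\alpha-1}.\tag{3.3}$$
By (2.2), $E_k(2h)\le E_k(h)+C\sum_{l=1}^kE_{k-l}(h)h^{l\alpha}$. Thus, with $r$ running over the dyadic scales,
$$E_k(h)\le E_k(\tau)+C\sum_{l=1}^k\ \sum_{\tau\le r<h}E_{k-l}(r)\,r^{l\alpha}.\tag{3.4}$$

**Step 1: the levels with $\beta_k<1$.** Put $\tau_0=\tau$ and $\tau_k=\tau^{\kappa^k}$. We prove by induction both (A$_k$) and
$$E_k(h)\le C\max(h,\tau_k)^{\beta_k-1}.\tag{B$_k$}$$
The estimate (B$_0$) is (A$_0$) applied to $z$.

Let $k\ge1$, and assume (B$_j$) for $j<k$. Fix $1\le l\le k$ and put $j=k-l$. Bernoulli's inequality gives $l\alpha\ge1-\kappa^l$. Since $r\le1$,
$$E_j(r)\,r^{l\alpha}\le C\max(r,\tau_j)^{\beta_j-1}\,r^{1-\kappa^l}.$$
For $r\le\tau_j$, the exponent of $r$ on the right is $1-\kappa^l>0$. For $r\ge\tau_j$, it is $\beta_j-\kappa^l=\kappa^l(\beta_k-1)<0$. The sum over dyadic $r$ is therefore at most
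$$C\tau_j^{\kappa^l(\beta_k-1)}=C\tau_k^{\beta_k-1}.$$
By (3.3) and Bernoulli's inequality again, $E_k(\tau)\le C\tau^{\beta_0-\kappa^k}=C\tau_k^{\beta_k-1}$. So (3.4) yields
$$E_k(h)\le C\tau_k^{\beta_k-1}\quad\text{for every }h.\tag{3.5}$$

Since $\tau^{\beta_0}=\tau_k^{\beta_k}$, the bounds (3.1) and (3.5) give
$$|R^w_{s,t}(x)|\le C\big(\tau_k^{\beta_k}+(t-s)\tau_k^{\beta_k-1}\big).$$
Choose $m\ge0$ such that $\tau\le(t-s)^{\kappa^{-k}}<2\tau$. Then $(t-s)/2<\tau_k\le t-s$, and (A$_k$) follows for every $K$.

Now let $m$ be arbitrary again. Applying (A$_k$) to $z\in B_{K'}$ gives $E_k(h)\le Ch^{\beta_k-1}$. Together with (3.5), this is (B$_k$).

**Step 2: the levels with $\beta_k>1$.** Assume (A$_j$) for $j<k$ and apply it to $z$. This gives
$$E_{k-l}(r)\,r^{l\alpha}\le Cr^{\beta_{k-l}+l\alpha-1}\le Cr^{\beta_k-1}.$$
By (3.4),
$$|R^w_{s,t}(z)|\le(t-s)E_k(\tau)+C(t-s)^{\beta_k}.\tag{3.6}$$
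Let $\tau\to0$. By (3.3), $E_k(\tau)\to0$, because $\beta_0+k\alpha\ge\beta_k>1$. By (3.1), $R^w_{s,t}(z)\to R^w_{s,t}(x)$. This proves (A$_k$). ∎

**Proof of Theorem 1.** (a) Suppose first that $\theta\ne p\kappa^k$ for $1\le k\le n$. Let $x\in\Omega_p$ with $\|x\|_p\le K$, and put
$$h=\tfrac12K^{-p}\|x\|^p_{p;[s,t]}.$$
If $h=0$, the remainder vanishes. Otherwise use (F3) to run the part of $x$ on $[0,s]$ during $[0,\frac12]$ and the part on $[s,t]$ during $[\frac12,\frac12+h]$, and then stop. The new path lies in $B_{4K}$. Proposition 8 and invariance under reparametrization give
$$|R^{\emptyset,n}_{s,t}(x)|\le Ch^{\beta_n}\le C\|x\|_{p;[s,t]}^{\gamma_n}.\tag{3.7}$$
Apply this to $\tilde X$ and use (2.1) to obtain (T).

In the excluded cases, decrease $\theta$ slightly. This is allowed because $C^{n,\theta}\subset C^{n,\theta'}$ for $\theta'<\theta$, and $\gamma_n$ is continuous in $\theta$.

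(b) We have $1\ge\theta>p\kappa^n\ge p-n$, so $n>p-1$ and hence $n\ge N$. Also $\gamma_n>p$. Choose $\gamma$ with $p<\gamma<\min(\gamma_n,N+1)$.

The Taylor terms with $N<|w|\le n$ are $O(\|\tilde X\|^{N+1}_{p;[s,t]})$. So by (a),
$$|R^{\emptyset,N}_{s,t}(\tilde X)|\le C\|\tilde X\|_{p;[s,t]}^\gamma .$$
Lemma 7 applies with $\varrho=p/\gamma$. ∎

The same argument applied to $U_wF$, with $\gamma_{n-|w|}\ge\gamma_n-|w|$, gives $|R^{w,N}_{s,t}(\tilde X)|\le C\|\tilde X\|_{p;[s,t]}^{\gamma-|w|}$ for $1\le|w|\le N$. So the integrand in (I) is automatically a controlled path.

## 4. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3.** Let $\rho(x,z)=\sup_t|x_t-z_t|$, using the Euclidean norm. By (F5), $F$ is $\theta/N$-Hölder for $\rho$ on balls.

Suppose that $G=U_wF$ is $\sigma$-Hölder for $\rho$ on balls. For $x,z$ in a ball and $0\le h\le1$, put
$$g(h)=G(x*\ell_{he_i})-G(z*\ell_{he_i}).$$
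Right multiplication in the tensor algebra is linear, so $\|g\|_\infty\le C\rho(x,z)^\sigma$. By Lemma 6(a), $\|g^{(m)}\|_\infty\le C_m$ for every $m$. For $m\ge2$, the elementary interpolation inequality
$$|g'(0)|\le C_m\big(\varepsilon^{-1}\|g\|_\infty+\varepsilon^{m-1}\|g^{(m)}\|_\infty\big),\qquad 0<\varepsilon\le1,$$
shows that $U_iG$ is $\sigma(1-1/m)$-Hölder for $\rho$.

Since $m$ is arbitrary, induction shows that every $U_wF$ is Hölder for $\rho$ with any exponent below $\theta/N$. By (F5), $F\in C^{n',\theta/(2N)}$ for all $n'$. Take $n'$ so large that the corresponding $\gamma_{n'}$ exceeds both $p$ and $n+1$. Apply Theorem 1, and move the terms with $n<|w|\le n'$ into the remainder. ∎

**Proof of Theorem 4.** Fix $m$ and write $x=x^{(m)}$ and $R=R^{\emptyset,N}(x)$. Let $\omega(s,t)$ be the expression in parentheses in the hypothesis, computed on $[s,t]$. It is superadditive. By (2.2),
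$$|R_{s,t}-R_{s,u}-R_{u,t}|\le C\omega(s,t)^{\gamma/p}.$$
A partition $\pi$ of $[s,t]$ with $j\ge1$ interior points has one whose neighbours $a,b$ satisfy $\omega(a,b)\le2\omega(s,t)/j$. Removing such points one at a time gives
$$\Big|R_{s,t}-\sum_{[u,v]\in\pi}R_{u,v}\Big|\le C\sum_{j\ge1}j^{-\gamma/p}\,\omega(s,t)^{\gamma/p}.$$
Since $x$ is the lift of a Lipschitz path, Lemma 6(b) shows that the sum on the left tends to $0$ with the mesh.

Hence $V_{p/\gamma}(R^{\emptyset,N}(x^{(m)}))$ is bounded in $m$. These remainders converge pointwise to $R^{\emptyset,N}(\tilde X)$, which therefore satisfies the same bound. Apply Lemma 7. ∎

**Why Theorem 4 contains the formulas of [CGP, Theorems 5.1 and 5.4].** Their variation-continuity hypothesis and (F4) give $F\in C^N$. Take approximations $x^{(m)}$ of $\tilde X$ from (F4).

For every $q>p$, their hypothesis makes $\nabla^NF(\cdot,x^{(m)})$ converge in $q$-variation. When $N=2$, it also makes the remainder of $\nabla F$ converge in $q/2$-variation. In particular these variations are bounded in $m$. So Theorem 4 applies with $\gamma=1+Np/q$, which exceeds $p$ when $q$ is close to $p$.

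## 5. Proof of Theorem 2

In this section paths are real, continuous and start at $0$. The functionals we construct are defined on all such paths. A *prefix* of $x$ is a path $x|_t$, up to parametrization.

Each functional will locally be a smooth function of the endpoint $x_1$. That function changes when the path reaches certain points in a prescribed order. Each change vanishes near the point where it is made, so vertical derivatives do not detect it.

### 5.1 From schemes to functionals

A *$\delta$-scheme* is a finite list $(z_1,g_1),\dots,(z_M,g_M)$, with $z_i\in[0,1]$ and $g_i\in C^\infty(\mathbb R)$, such that, with $z_0=0$,
$$|z_i-z_{i-1}|\ge4\delta,\qquad g_i=0\ \text{ on }[z_i-2\delta,z_i+2\delta].$$
Its *partial sums* are $f_i=g_1+\dots+g_i$, and its *output* is $f_M$. Its *polygon* $y$ is the piecewise linear path through $z_0,\dots,z_M$ at times $0=t_0<\dots<t_M=1$. The scheme is a *loop* if $z_M=0$.

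Fix a smooth function $\zeta$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

**Lemma 9.** Given a $\delta$-scheme, let $J$ be an integer with $M<2^J$, and put $\Gamma_k=\max_i\|(\zeta f_i)^{(k)}\|_\infty$. There is a functional $G$ with the following properties for all $k\ge0$.

(i) $U^kG$ exists, $|U^kG|\le\Gamma_k$, and
$$|U^kG(x)-U^kG(x')|\le\big(4J(J+1)\delta^{-1}\Gamma_k+\Gamma_{k+1}\big)\|x-x'\|_\infty .$$

(ii) $U^kG(y|_{t_j})=f_j^{(k)}(z_j)$.

(iii) $U^kG(x)=0$ if $x$ is a prefix of $y|_{t_j}$ and $g_1=\dots=g_j=0$. The same holds if $y$ is a prefix of $x$ and $f_M=0$.

*Proof.* **Tracking the polygon.** Let
$$d_{\rm Fr}(x,x')=\inf_\phi\|x-x'\circ\phi\|_\infty$$
be the Fréchet pseudometric, where $\phi$ runs over the increasing homeomorphisms of $[0,1]$. It is invariant under continuous nondecreasing surjective reparametrizations, and it dominates $|x_1-x_1'|$. If $d_{\rm Fr}(x,x')<c$, then each prefix of $x$ is at distance less than $c$ from some prefix of $x'$.

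We claim that
$$d_{\rm Fr}(y|_s,\,y|_{t_i})\ge2\delta\qquad\text{for }s\le t_{i-1}.\tag{5.1}$$
Let $\sigma_0=0$, and let $\sigma_l\in(t_{l-1},t_l)$ be the time at which $|y-z_l|=2\delta$. By the spacing condition, $|y-z_l|\ge2\delta$ on $[\sigma_{l-1},\sigma_l]$. If (5.1) failed, there would be times $s_1\le\dots\le s_i\le s$ with $|y_{s_l}-z_l|<2\delta$. By induction $s_l>\sigma_l$ for each $l$. Then $s>\sigma_i>t_{i-1}$, a contradiction.

Define $b_0=0$ and
$$b_i(x)=\min\Big\{1,\ \delta^{-1}\inf_t d_{\rm Fr}(x|_t,\,y|_{t_i})\Big\}.$$
Then $b_0\le b_1\le\dots\le b_M$. Each $b_i$ is a functional and is $\delta^{-1}$-Lipschitz in the supremum norm.

**Weights that take few values.** For $0\le m<J$, put
$$[i]_m=2^m\lfloor i/2^m\rfloor,\qquad\chi_m(b)=\min\{1,(J-m-Jb)_+\}.$$
Define
$$\lambda_i(x)=\min_{0\le m<J}\chi_m\big(b_{[i]_m}(x)\big)\quad(1\le i\le M),\qquad\lambda_{M+1}=0.$$
The $\lambda_i$ are nonincreasing in $i$ and are $J/\delta$-Lipschitz. Moreover $\lambda_i=1$ if $b_i=0$, and $\lambda_i=0$ if $b_i=1$.

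Fix $x$ and $m$. We claim that all indices $i$ with $\lambda_i>0$ and $\chi_m(b_{[i]_m})<1$ have the same value of $[i]_m$. Suppose that $i,i'$ are two such indices with $j=[i]_m<j'=[i']_m$. Then
$$b_j>(J-m-1)/J\ge0.$$
So $j\ge2^m$ and $j'\ge2^{m+1}$, which forces $m+1<J$. Also $[i']_{m+1}\ge j'-2^m\ge j$. Hence $\chi_{m+1}(b_{[i']_{m+1}})=0$, contradicting $\lambda_{i'}>0$.

It follows that the sequence $(\lambda_i(x))_i$ takes at most $J$ values in $(0,1)$. The numbers $\nu_i=\lambda_i-\lambda_{i+1}$ are nonnegative, their sum is at most $1$, and at most $J+1$ of them are nonzero. Each is $2J/\delta$-Lipschitz. Therefore
$$\sum_i|\nu_i(x)-\nu_i(x')|\le4J(J+1)\delta^{-1}\|x-x'\|_\infty.\tag{5.2}$$

**The weight $\lambda_i$ changes only near $z_i$.** Suppose that $|x_1-z_i|>\delta$ and $|h|<|x_1-z_i|-\delta$. We claim that
$$\lambda_i(x*\ell_h)=\lambda_i(x).\tag{5.3}$$
The prefixes of $x*\ell_h$ are those of $x$ together with the paths $x*\ell_{h'}$, for $h'$ between $0$ and $h$. The latter end at distance more than $\delta$ from $z_i$, so $b_i$ is unchanged. If $b_i(x)=1$, both sides of (5.3) vanish.

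If $b_i(x)<1$, choose $t$ with $d_{\rm Fr}(x|_t,y|_{t_i})<\delta$. Suppose that $d_{\rm Fr}(x*\ell_{h'},y|_{t_j})<\delta$ for some $j<i$. Then $x|_t$ is at distance less than $\delta$ from some $y|_s$ with $s\le t_j$, contradicting (5.1). So all $b_j$ with $j\le i$ are unchanged, and (5.3) follows.

**The functional.** Set
$$G(x)=\sum_{i=1}^M\lambda_i(x)\,(\zeta g_i)(x_1).$$
For each $i$, either (5.3) holds for small $h$, or $g_i$ vanishes near $x_1$. Hence, by induction on $k$ and summation by parts,
$$U^kG(x)=\sum_i\lambda_i(x)(\zeta g_i)^{(k)}(x_1)=\sum_i\nu_i(x)(\zeta f_i)^{(k)}(x_1).$$
Together with (5.2), this proves (i).

If $y|_{t_j}$ is a prefix of $x$, then $\lambda_i(x)=1$ for $i\le j$. If $x$ is a prefix of $y|_{t_j}$, then $\lambda_i(x)=0$ for $i>j$, by (5.1). These two facts give (ii) and (iii). ∎

### 5.2 Schemes with large output and small polygon

Fix $n\ge1$ and $p>1$. Let $\delta$ be the reciprocal of a large integer. For $0\le k\le n$, put
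$$m_k=\lceil\delta^{-\kappa^k}\rceil,\qquad a_k=1/m_k .$$
Then $\delta=a_0\le a_1\le\dots\le a_n$ and $a_k\asymp\delta^{\kappa^k}$. For small $\delta$, we have $a_1\ge4\delta$ and $12\delta+a_1+\dots+a_n\le1$.

Define polynomials
$$P_1(u)=\frac{u^{n-1}}{(n-1)!},\qquad P_{k+1}(u)=\frac{P_k(u)-P_k(u-a_k)}{a_k}=\int_0^1P_k'(u-a_kr)\,dr .$$
Thus $P_k(u)$ is an average of $(u-\xi)^{n-k}/(n-k)!$ over $\xi\in[0,a_1+\dots+a_{k-1}]$. In particular its coefficients are bounded independently of $\delta$, and
$$P_n=1,\qquad P_k(a_1+\dots+a_k)\ge\frac{a_k^{n-k}}{(n-k)!}.\tag{5.4}$$

For a list $S$, let $-S$ be the list with each $g_i$ negated. Let $T_aS$ be the list with each $(z_i,g_i)$ replaced by $(z_i+a,\,g_i(\cdot-a))$.

**Lemma 10.** For $1\le k\le n$ there is a $\delta$-scheme $S_k$ that is a loop, has output $P_k$, and satisfies the following, with $C=C(n,p)$.

(i) It has at most $C\delta^{-n}$ entries.

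(ii) On $[-2,2]$, its partial sums satisfy $|f_i^{(j)}|\le C$ for $j\le n$, and $|f_i^{(n+1)}|\le C/\delta$.

(iii) Its polygon, traversed $L$ times, has $p$-variation at most $CL^{1/p}a_k$.

*Proof.* Take a smooth $\psi$ with $\psi=0$ on $(-\infty,6]$ and $\psi=1$ on $[10,\infty)$. Put $\varphi(u)=\delta\,\psi(u/\delta)P_1(u)$. The list
$$A_0:\qquad(4\delta,\varphi),\quad(12\delta,\ \delta P_1-\varphi),\quad(0,0)$$
is a loop with output $a_0P_1$. Let $S_1$ be $A_0$ repeated $m_0$ times.

Given $S_k$ with $k<n$, form the list
$$A_k:\qquad S_k,\quad(a_k,0),\quad-T_{a_k}S_k,\quad(0,0).$$
This is a loop with output $a_kP_{k+1}$. Let $S_{k+1}$ be $A_k$ repeated $m_k$ times.

The points of $S_k$ lie in $[0,12\delta+a_1+\dots+a_{k-1}]$, and there are at most $Cm_0\cdots m_{k-1}$ of them. This proves (i).

A partial sum of $S_{k+1}$ has the form $cP_{k+1}+f$ or $cP_{k+1}+P_k-f(\cdot-a_k)$. Here $0\le c\le1$, and $f$ is a possibly empty partial sum of $S_k$. By induction, every partial sum is $Q$ or $Q\pm\varphi(\cdot-a)$, where $a\in[0,1]$ and $Q$ is a polynomial of degree less than $n$ with bounded coefficients.

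In the Leibniz expansion of $\varphi^{(j)}$, the terms that differentiate $\psi$ are supported in $[6\delta,10\delta]$ and are $O(\delta^{n-j})$. The remaining term is $O(\delta)$ on $[-3,3]$. This proves (ii).

For (iii), write the path as $\sum_{j<k}y^{(j)}$. Here $y^{(j)}$ moves with the path along the copies of the edges introduced in $A_j$, and is constant otherwise. It takes values in $[0,12a_j]$ and has length at most $CLa_jm_j\cdots m_{k-1}$. Hence
$$\|y^{(j)}\|_p^p\le CL\,a_j^p\,m_j\cdots m_{k-1}.$$
Since $a_i^pm_i=a_i^{p-1}\le Ca_{i+1}^p$, the right side is at most $CLa_k^p$. ∎

### 5.3 Assembling the counterexamples

We will choose a decreasing sequence $\delta_r$, loops $W_r$ that are $\delta_r$-schemes with output $0$, and amplitudes $\varepsilon_r>0$. The polygon $y_r$ of $W_r$ will satisfy $\sum_r\|y_r\|_p<\infty$.

Let $X$ traverse $y_1,y_2,\dots$ on consecutive intervals $I_1,I_2,\dots$ that fill $[0,1)$, and put $X_1=0$. Then $X$ is continuous and $\|X\|_p\le\sum_r\|y_r\|_p$. Take $|I_r|$ proportional to $\|y_r\|_p^p$, and parametrize $y_r$ as in (F3). Since $X$ vanishes at the endpoints of each $I_r$, it is $1/p$-Hölder.

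Form the list $W_1,\dots,W_r$, and replace all the functions in $W_1,\dots,W_{r-1}$ by $0$. This is a $\delta_r$-scheme. Let $G_r$ be its functional from Lemma 9, and set
$$F=\sum_r\varepsilon_rG_r .$$
By Lemma 6(a), whose proof applies to all continuous paths here, we may differentiate term by term whenever the differentiated series converge uniformly. By Lemma 9(iii), $U^jG_r(X|_t)=0$ unless $t$ is in the interior of $I_r$. So $U^jF(t,X)=\varepsilon_rU^jG_r(X|_t)$ on $I_r$, and its values at the vertices are given by Lemma 9(ii).

In parts (a) and (b), we take $\delta_r$ so small that the earlier lists have at most $1/\delta_r$ entries in total. The list $W_r$ will have polynomially many entries in $1/\delta_r$, and its partial sums will satisfy the bounds of Lemma 10(ii). So we may take $J\le C\log(1/\delta_r)$ in Lemma 9. Interpolating between the two bounds in Lemma 9(i) gives, for $j\le n$,
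$$|U^jG_r|\le C,\qquad|U^jG_r(x)-U^jG_r(x')|\le C\delta_r^{-\theta}\log^2(1/\delta_r)\,\|x-x'\|_\infty^\theta .$$
Consequently, suppose that $\varepsilon_r=\delta_r^{\theta_1}$ with $\theta_1>\theta$, and that $\delta_r\to0$ fast enough. Then $F,\dots,U^nF$ are bounded and globally $\theta$-Hölder.

**Proof of (a).** Choose $\theta<\theta_1<\theta_2<p\kappa^n$. Put
$$\varepsilon_r=\delta_r^{\theta_1},\qquad L_r=\lceil\delta_r^{-\theta_2}\rceil.$$
Let $W_r$ be the list $S_n,-S_n$, built with $\delta=\delta_r$ and repeated $L_r$ times. By Lemma 10(iii),
$$\|y_r\|_p^p\le C\delta_r^{\,p\kappa^n-\theta_2}.$$
So $\sum_r\|y_r\|_p<\infty$ if $\delta_r\to0$ fast enough. Since $P_n=1$, the function $F(\cdot,X)$ increases by exactly $\varepsilon_r$ across each copy of $S_n$ in $W_r$. Its increment across $I_1\cup\dots\cup I_{r-1}$ is $0$.

Define $\pi_r$ as follows. The time interval of each copy of $-S_n$ in $W_r$ is a single interval of $\pi_r$. So is the interval from the end of $I_r$ to $1$. On each of these intervals $X$ has zero increment. Since $d=1$, they contribute nothing to $\Sigma_m(\pi_r)$.

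On the rest of $[0,1]$, the path $X$ consists of finitely many segments. By Lemma 6(b), we can partition this part so finely that, for each $m\le n$, its contribution is within $1$ of the total increment of $F(\cdot,X)$ over it. We also make its mesh at most $1/r$. The total increment is $\varepsilon_rL_r$. Thus $|\pi_r|\to0$ and
$$\Sigma_m(\pi_r)\ge\varepsilon_rL_r-1\ge\delta_r^{\theta_1-\theta_2}-1\longrightarrow\infty .$$

**Proof of (b).** Choose $k$ with $\gamma_n=\theta\kappa^{-k}+n-k$. If $k=0$, take $F(x)=\zeta(x_1)(x_1)_+^{n+\theta}$ and $X_t=t$.

If $k\ge1$, choose $\theta_1>\theta$ such that $\gamma':=\theta_1\kappa^{-k}+n-k<\gamma$. Put $\varepsilon_r=\delta_r^{\theta_1}$. With $\delta=\delta_r$ and $c=a_1+\dots+a_k$, let
$$W_r:\qquad S_k,\quad(c,0),\quad(0,0),\quad-S_k .$$
Then $\|y_r\|_p\le Ca_k$, which is summable in $r$ if $\delta_r\to0$ fast enough.

Let $s$ be the left endpoint of $I_r$, and let $t$ be the time of the vertex $c$. All $U^jF(s,X)$ vanish, so the Taylor remainder equals $F(t,X)$. By (5.4),
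$$F(t,X)=\varepsilon_rP_k(c)\ge C^{-1}a_k^{\gamma'},\qquad\|X\|_{p;[s,t]}\le Ca_k,\qquad t-s\le Ca_k^p.\tag{5.5}$$
Since $a_k\to0$ as $r\to\infty$ and $\gamma'<\gamma$, the estimate (T) fails.

**Proof of (c).** Build $W_r$ as in (a), but use Lemma 10 with $n=r$ and with $p_r=1+1/r$ in place of $p$. By Lemma 9(i), $|U^jG_r|\le C_r$ for $j\le r$. The constant $C_r$ does not depend on $\delta_r$, $L_r$ or the earlier lists.

Put $\varepsilon_r=2^{-r}/C_r$ and $L_r=\lceil r/\varepsilon_r\rceil$. Then choose $\delta_r$ so small that $\|y_r\|_{p_r}\le2^{-r}$. It follows that $\|X\|_q<\infty$ for every $q>1$.

Every $U^jG_r$ is bounded and Lipschitz, and each series $\sum_r\varepsilon_rU^jG_r$ converges uniformly. So every $U^jF$ is bounded and uniformly continuous. The partitions constructed in (a) give $\Sigma_m(\pi_r)\ge r-1$ for $m\le r$. ∎

## 6. Proof of Theorem 5

We repeat the proof of Proposition 8 with the following choices. The set $B_K$ consists of the $\mathbb R^d$-valued paths with $|x_0|\le K$ and $\alpha$-Hölder constant at most $K$. For $w=i_1\dots i_j$, put
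$$Y^w_t(x)=\partial_{i_1}\cdots\partial_{i_j}F(t,x),\qquad x^w_{s,t}=\frac1{j!}\prod_{l=1}^j(x^{i_l}_t-x^{i_l}_s).$$
The approximation $z$ is the linear interpolation of $x$ on the grid.

The map $h\mapsto F(t,x|_t+h1_{[t,1]})$ is $C^n$, so $Y^w$ is symmetric in the letters of $w$. Identity (2.2) then follows from the binomial formula. The estimates (A$_0$) and (3.1) follow from the hypothesis. Only (3.2) changes.

Let $z$ be linear on $[u,v]$, and let $|w|<n$. Replace $z$ on $[u,v]$ by its step approximation along a fine partition. The increment of $Y^w$ then splits into horizontal and vertical increments. As the mesh tends to $0$, the vertical increments sum to $\sum_i\int_u^vY^{iw}_r\,dz^i_r$, by continuity of $Y^{iw}$. The horizontal increments sum to $O(v-u)$, by the hypothesis. If $w=\emptyset$ and $\mathcal DF$ is continuous, their sum converges to $\int_u^v\mathcal DF(r,z)\,dr$.

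So (3.2) holds up to an error $O(v-u)$. On a grid interval $[u,u+\tau]$ we obtain, for $|w|=n-k$,
$$\sup_{u\le v\le u+\tau}|R^w_{u,v}(z)|\le C(\tau^{\beta_0+k\alpha}+\tau).\tag{6.1}$$
Thus the right side of (3.3) gains an additive constant. Step 1 of Proposition 8 is unaffected, because $\tau_k^{\beta_k-1}\ge1$ there.

**(a)** If $\beta<1$, then $\beta=\beta_n$, and Step 1 gives the result. If $\beta>1$, decrease $\theta$ if necessary so that $\beta_{n-1}<1<\beta_n$. Step 1 then covers all $k<n$. By (6.1), $E_n(\tau)\le C$. Letting $\tau\to0$ in (3.6) gives the bound $C(t-s)$.

**(b)** With the same choice of $\theta$, replace $Y^\emptyset_t(x)$ by
$$F(t,x)-\int_0^t\mathcal DF(r,x)\,dr .$$
This affects only the level $k=n$. Identity (2.2) still holds, and (3.2) is now exact for $w=\emptyset$. By (6.1) at level $n-1$,
$$E_n(\tau)\le C(\tau^{\beta_0+n\alpha-1}+\tau^\alpha)\longrightarrow0 .$$
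By continuity, $Y^\emptyset_t(z)\to Y^\emptyset_t(x)$ as $\tau\to0$. So (3.6) gives $|R^\emptyset_{s,t}(x)|\le C(t-s)^{\beta_n}$ with $\beta_n>1$.

Sum this over a partition and let the mesh tend to $0$. As before $n\ge N$, and the terms of order $j>N$ vanish in the limit because $j\alpha>1$. This is the stated formula.

**(c)** Let $F$ be a functional from Theorem 2(a) or 2(b). For a real càdlàg path $x$, let $\tilde x$ be obtained by filling its jumps with segments, treating $x_0$ as a jump from $0$. Put $\hat F(t,x)=F(\widetilde{x|_t})$. Then $\mathcal D\hat F=0$.

A vertical perturbation at time $t$ changes only the increment of the segment that fills the jump at $t$. So Lemma 6(a) gives $\nabla^j\hat F(t,x)=U^jF(\widetilde{x|_t})$.

Filling two paths on the union of their jump times does not increase their uniform distance. Hence $\hat F$ satisfies the hypothesis of Theorem 5. The divergence of the sums is Theorem 2(a). When $\beta<1$, we have $\gamma_n=\theta\kappa^{-n}=p\beta$, and (5.5) with $k=n$ shows that no exponent larger than $\beta$ is possible in (a). ∎
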